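\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
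\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Frobenius semipositivity and Nakano positivity]{Frobenius semipositivity, determinant twists and Nakano positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Frobenius analogue of the Demailly--Skoda theorem. For a nef vector bundle $\cE$ of any rank on a smooth projective $d$-fold of characteristic $p$, all the bundles $S^n\cE\otimes(\det\cE)^{d-1}$ are Frobenius semipositive, and the exponent has to grow linearly with $d$. We also construct a Nakano positive bundle such that, modulo almost every prime, none of its Frobenius pull backs is globally generated. This answers a question of H.~M.~Sun. As applications we obtain Fujita and Akizuki--Nakano type vanishing theorems for vector bundles in positive characteristic, and Bogomolov type inequalities for high Chern characters of nef semistable bundles.
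\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be an algebraically closed field, and let $(X,H)$ be a polarized smooth projective variety of dimension $d\geq1$ over $k$. Bogomolov's inequality bounds the second Chern character of a semistable sheaf. For the third Chern character of tilt-semistable complexes, an inequality with a correction term has recently been proved in \cite{LLPZ}. In another direction, Sun \cite{Sun1} showed that in characteristic zero
\begin{equation}\label{sun}
H^{d-t}\ch_t(\cE)\leq\max\left\{\frac{(H^{d-1}\ch_1(\cE))^t}{t!\,(rH^d)^{t-1}},0\right\},\qquad 1\leq t\leq d,
\end{equation}
for every $\mu_H$-semistable torsion free sheaf $\cE$ of rank $r$ with $\phi_{sp}(\cE)\leq1$. Here $\phi_{sp}$ is a variant of Arapura's Frobenius amplitude $\phi_a$ \cite{Ara}. Both numbers record the degrees in which the Frobenius pull backs of $\cE$ have cohomology (see Definition \ref{def}).

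These invariants are hard to compute, so one would like to control them by classical notions of positivity. Ampleness does not force them to vanish \cite{Gie}. For an ample bundle of rank $r$ one has $\phi_a<d$, and also $\phi_a<r$ in characteristic zero \cite{Ara}. In characteristic $p$, Litt \cite{Litt} obtained vanishing theorems for Frobenius pull backs of ample bundles that lift modulo $p^2$ and have rank less than $p$.

Differential geometry suggests twisting by the determinant. Over $\mathbb{C}$, the bundle $\cE\otimes\det\cE$ is Nakano positive if $\cE$ is Griffiths positive, by Demailly and Skoda \cite{DS}, and even if $\cE$ is only ample, by Berndtsson \cite{Ber}. On the Frobenius side, Sun \cite[Section 6]{Sun1} proved $\phi_{sp}(\cE\otimes\det\cE)\leq1$ on complex threefolds, assuming that $\cE$ is globally generated outside a curve and that $\det\cE$ is ample or trivial. Our main result covers all dimensions, ranks and characteristics, and requires no sections of $\cE$.

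\begin{theorem}\label{main}
Let $\cE$ be a vector bundle on $X$, let $n,j\geq0$, and put $\cG=S^n\cE\otimes(\det\cE)^j$.
\begin{enumerate}
\item Assume that $\chr(k)>0$. If $\cE$ is nef, then
$$\phi_{sp}(\cG)\leq\max\{d-1-j,0\}.$$
If $\cE$ is ample and $n+j>0$, the same bound holds for $\phi_a(\cG)$.
\item Assume that $\chr(k)=0$. If $\cE$ is ample and $j\geq1$, then
$$\phi_a(\cG)\leq\max\{d-2-j,0\}.$$
\end{enumerate}
\end{theorem}

For example, $\cE\otimes\det\cE$ is F-ample for every ample bundle $\cE$ on a complex threefold. In contrast with Nakano positivity, no fixed power of the determinant works in all dimensions.

\begin{theorem}\label{lower}
Let $m\geq1$, and let $\cQ$ be the universal bundle on the Grassmannian of rank two quotients of $k^{2m+1}$, a variety of dimension $4m-2$. If $\chr(k)=0$ or $\chr(k)>2m+1$, then $\cQ\otimes(\det\cQ)^j$ is not F-semipositive for $j<m$. Moreover, some smooth complex projective variety of dimension $4m-2$ carries an ample rank two bundle $\cE$ such that $\cE\otimes(\det\cE)^{m-1}$ is not F-semipositive.
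\end{theorem}

The idea of the proof of Theorem \ref{main} is as follows. Let $q$ be a power of $p$. The Cartier operator produces a very ample system of sections of $(\det\cE)^{q-1}$, up to a twist independent of $q$. Multiplication by such a section on $(S^n\cE)^{(q)}$ factors through an ordinary symmetric power of $\cE$, which has no higher cohomology by Fujita's vanishing theorem. Hence restriction to the zero locus of the section is injective on higher cohomology. Each copy of the determinant thus lowers the dimension by one.

By Theorem \ref{lower} and Berndtsson's theorem, a Nakano positive bundle need not be F-ample. A weaker conclusion is more plausible. In \cite{Sun2} Sun introduced $F^tGG$-ampleness, which asks that the $t$-th Frobenius pull back, with any fixed twist, be globally generated modulo almost all primes. He proved that $f_*(\omega_{Y/X}\otimes\cL)$ is $F^1GG$-ample when $f$ is semistable and $\cL$ is ample, and he asked in \cite[Section 1]{Sun2} whether every Nakano positive bundle is $F^tGG$-ample. The answer is negative for every $t$.

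\begin{theorem}\label{nakano}
There are a smooth complex projective surface $X$, an ample line bundle $\cA$ and a Nakano positive bundle $\cE$ of rank three on $X$ with the following property. For each $m\geq0$ and almost all closed points $s$ of a thickening, the bundle $(F^t)^*\cE_s\otimes\cA_s^m$ is not globally generated for any $t\geq1$.
\end{theorem}

The surface is a ball quotient, and $\cE$ is an extension of a line bundle by a twist of the cotangent bundle. Nakano positivity does not depend on the extension class. On the other hand, the decomposition of Deligne and Illusie turns this class into an obstruction to lifting sections after Frobenius pull back.

Two points remain unsettled. Theorems \ref{main} and \ref{lower} determine the order of growth of the best exponent, but not its value. Sun also asked in \cite{Sun2} whether $F^t$-ample bundles are Nakano positive, and we do not answer this.

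\subsection*{Applications}
Fujita's vanishing theorem is uniform over all nef line bundles. It fails for nef vector bundles, as the Frobenius pull backs of $T_{\PP^2}(-1)$ show. A determinant twist restores it.

\begin{corollary}\label{fujita}
Assume that $\chr(k)>0$. For every coherent sheaf $\cF$ on $X$ there is an integer $m_0$ such that
$$H^i\big(X,\cF(mH)\otimes S^n\cE\otimes(\det\cE)^{d-1}\big)=0$$
for all $i>0$, $m\geq m_0$, $n\geq0$ and all nef vector bundles $\cE$. A nef bundle on $\PP^d_k$ with determinant $\cO(c)$ is $(d-1)c$-regular.
\end{corollary}

Over $\mathbb{C}$, vanishing theorems with determinant twists go back to Griffiths; see \cite{Man} for general versions. In the next statement $\cE$ need not lift, and its rank is arbitrary.

\begin{corollary}\label{kan}
Assume that $\chr(k)>d$ and that $X$ lifts to $W_2(k)$. If $\cE$ is ample, $n,j\geq0$ and $n+j>0$, then
$$H^i\big(X,\Omega^l_X\otimes S^n\cE\otimes(\det\cE)^j\big)=0\qquad\text{for } i+l>d+\max\{d-1-j,0\}.$$
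\end{corollary}

We also obtain a form of \eqref{sun} whose hypothesis is numerical.

\begin{corollary}\label{bog}
Assume that $k=\mathbb{C}$. Let $\cE$ be a nef and $\mu_H$-semistable bundle of rank $r$. Let $3\leq t\leq d$ and $j\geq\max\{t-3,1\}$. Then
$$H^{d-t}\ch_t\big(\cE\otimes(\det\cE)^j\big)\leq\frac{(1+rj)^t\,(H^{d-1}c_1(\cE))^t}{t!\,(rH^d)^{t-1}}.$$
In particular, if $K_X$ is ample and $\Omega^1_X$ is nef, then for $3\leq t\leq\min\{d,4\}$
$$K_X^{d-t}\ch_t(\Omega^1_X\otimes\omega_X)\leq\frac{(d+1)^t}{t!\,d^{t-1}}K_X^d.$$
\end{corollary}

The twist cannot be omitted, since $\ch_3(T_{\PP^3}(-1))=\frac16>\frac1{54}$. The last inequality was proved in \cite[Section 6]{Sun1} for subvarieties of dimension or codimension at most three in abelian varieties, and for threefolds whose cotangent bundle is globally generated outside a curve.

\subsection*{Organization of the paper}
Section \ref{S2} contains the definitions and two lemmas on vanishing. In Section \ref{S3} we study the trace map on symmetric powers and the positivity of its kernel. Theorems \ref{main} and \ref{lower} are proved in Section \ref{S4}, and Theorem \ref{nakano} in Section \ref{S5}. The corollaries are deduced in Section \ref{S6}.

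\subsection*{Notation}
We write $F$ for the absolute Frobenius morphism, and $\cG^{(q)}=(F^e)^*\cG$ when $q=p^e$. The bundle $\pi:\PP(\cE)\to X$ parametrizes rank one quotients, so that $\pi_*\cO_{\PP(\cE)}(a)=S^a\cE$. We denote by $\xi$ the class of $\cO_{\PP(\cE)}(1)$. A sheaf is acyclic if its cohomology vanishes in positive degrees. In Sections \ref{S2}--\ref{S4} the divisor $H$ is very ample, $\cF(m)=\cF(mH)$, and $\cD=\det\cE$.

\section{Frobenius amplitude and Fujita vanishing}\label{S2}
Suppose that $\chr(k)=0$. A thickening of finitely many varieties, sheaves and maps is a model of them over a finitely generated subring $R\subset k$. For a closed point $s\in\Spec R$, we denote by $X_s$ the geometric fibre and by $p$ its characteristic. A statement holds for almost all $s$ if it holds for all closed points of a nonempty open subset. We shrink $\Spec R$ freely. In particular, we may assume that $R$ is smooth over $\mathbb{Z}$ and that $p$ exceeds any given bound.

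\begin{definition}[\cite{Ara, Sun1}]\label{def}
Let $\cG$ be a vector bundle on $X$ and let $c\geq0$. Assume first that $\chr(k)=p>0$.
\begin{enumerate}
\item $\phi_a(\cG)\leq c$ means that for every vector bundle $\cF$ one has $H^i(\cG^{(p^e)}\otimes\cF)=0$ for $i>c$ and $e\gg0$.
\item $\phi_{sp}(\cG)\leq c$ means that there is an $m_0$ such that $H^i(\cG^{(p^e)}(m))=0$ for $i>c$, $e\geq0$ and $m\geq m_0$.
\end{enumerate}
If $\chr(k)=0$, these inequalities are required for $\cG_s$ for almost all $s$. The bundle $\cG$ is F-ample if $\phi_a(\cG)=0$, and F-semipositive if $\phi_{sp}(\cG)=0$.
\end{definition}

In (1) it suffices to take $\cF=\cO_X(m)$ with $m\in\mathbb{Z}$ \cite[Corollary 2.3]{Ara}. One has $\phi_{sp}\leq\phi_a$, and $\phi_{sp}$ does not depend on $H$ \cite[Section 4]{Sun1}.

We use Fujita's vanishing theorem in the relative form due to Keeler.

\begin{theorem}\label{keeler}
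Let $Y$ be a projective scheme over a noetherian ring, $\cL$ an ample line bundle and $\cF$ a coherent sheaf on $Y$. There is an $m_0$ such that $\cF\otimes\cL^m\otimes\cN$ is acyclic for all $m\geq m_0$ and all line bundles $\cN$ that are nef on the fibres.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.5]{Ke1}.
\end{proof}

\begin{lemma}\label{sym}
Let $\cE$ be a vector bundle on $X$.
\begin{enumerate}
\item If $\cE$ is nef, there is an $m_0\geq0$ such that $S^a\cE\otimes\cD^b(m)$ is acyclic for all $a,b\geq0$ and $m\geq m_0$.
\item If $\cE$ is ample and $\cF$ is a vector bundle, there is an $a_0$ such that $S^a\cE\otimes\cD^b\otimes\cF$ is acyclic and globally generated for all $a\geq a_0$ and $b\geq0$. If $\chr(k)=0$, one $a_0$ works on $X_s$ for almost all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The classes $\xi$ and $\pi^*c_1(\cD)$ are nef, and $\xi+\pi^*H$ is ample. Theorem \ref{keeler} on $\PP(\cE)$ gives an $a_0$ such that the assertion holds whenever $a,m\geq a_0$. For each of the finitely many $a<a_0$, apply Theorem \ref{keeler} on $X$ to $S^a\cE$.

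(2) Now $\xi$ is ample. Apply Theorem \ref{keeler} to $\pi^*\cF(-i)$ for $0\leq i\leq d$. This gives acyclicity and $0$-regularity, hence global generation. For the last assertion, do the same over $R$. The sheaves are flat over $R$, so acyclicity passes to all fibres.
\end{proof}

In characteristic zero a single Frobenius pull back controls the amplitude. The proof uses a resolution of the diagonal, a method found in \cite{Ara} and \cite{Tot}.

\begin{lemma}\label{one}
Assume that $\chr(k)=0$. Let $\cG$ be a vector bundle and $c\geq0$. Suppose that for each $m\in\mathbb{Z}$ one has $H^i(X_s,\cG_s^{(p)}(m))=0$ for $i>c$ and almost all $s$. Then $\phi_a(\cG)\leq c$.
\end{lemma}
\begin{proof}
Choose an exact sequence $\cP_{2d}\to\cdots\to\cP_0\to\cO_\Delta\to0$ on $X\times X$, where $\cP_u$ is a sum of copies of $\cO(-m_u)\boxtimes\cO(-m_u)$. Take $l>\max m_u$ and twist by $\cO(l)\boxtimes\cO(-l)$, which is trivial on $\Delta$. For almost all $s$ the sequence remains exact on $X_s\times X_s$, and
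$$H^i(\cG_s^{(p)}(-l-m_u))=0\qquad\text{for } i>c \text{ and all } u.$$
Fix such an $s$ and an integer $m$, and let $\cF=F^e_*\cO_{X_s}(m)$. This is a vector bundle, and each $\cF(l-m_u)$ is acyclic for $e\gg0$. Tensor the sequence with $\cF\boxtimes\cG_s^{(p)}$. By the K\"unneth formula, the terms coming from the $\cP_u$ have no cohomology in degrees greater than $c$. Since $\dim(X_s\times X_s)=2d$, we get
$$H^i(\cG_s^{(p^{e+1})}(m))=H^i(\cF\otimes\cG_s^{(p)})=0\qquad\text{for } i>c.\qedhere$$
\end{proof}

\section{The trace map on symmetric powers}\label{S3}
In this section $\chr(k)=p>0$, $q=p^e$ with $e\geq1$, and $\cE$ has rank $r$. We fix $n\geq0$ and put
$$a=qn+r(q-1).$$
The use of the relative Cartier operator to study positivity of adjoint direct images goes back at least to \cite{Mou}.

Let $V=\Spec_X S^\bullet\cE$. The $e$-th iterate of the Cartier operator of $V/X$ (see \cite[Theorem 7.2]{Katz}) on forms of top degree is a canonical $\cO_X$-linear map
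$$S^\bullet\cE\otimes\cD\longrightarrow S^\bullet(\cE^{(q)})\otimes\cD^q.$$
One of its graded pieces gives a surjection
$$\tau_n:S^a\cE\longrightarrow(S^n\cE)^{(q)}\otimes\cD^{q-1}.$$
In any local frame $x_1,\dots,x_r$ of $\cE$, it is given by
$$\tau_n\big(x^{q\beta}(x_1\cdots x_r)^{q-1}\big)=(x^\beta)^{(q)}\otimes(x_1\wedge\cdots\wedge x_r)^{q-1},$$
and it kills all other monomials. Let $\iota:(S^n\cE)^{(q)}\to S^{qn}\cE$ be the natural map, which sends $(x^\beta)^{(q)}$ to $x^{q\beta}$.

\begin{lemma}\label{factor}
Let $\cA$ be a line bundle, let $g\in H^0(S^{r(q-1)}\cE\otimes\cA)$, and put $\sigma=\tau_0(g)\in H^0(\cD^{q-1}\otimes\cA)$. Then multiplication by $\sigma$ is the composition
$$(S^n\cE)^{(q)}\xrightarrow{\ g\cdot\iota\ }S^a\cE\otimes\cA\xrightarrow{\ \tau_n\ }(S^n\cE)^{(q)}\otimes\cD^{q-1}\otimes\cA.$$
\end{lemma}
\begin{proof}
The only monomial of degree $r(q-1)$ whose exponents are all congruent to $-1$ modulo $q$ is $(x_1\cdots x_r)^{q-1}$. Hence $\tau_n(x^{q\beta}x^\alpha)=(x^\beta)^{(q)}\otimes\tau_0(x^\alpha)$ whenever $|\alpha|=r(q-1)$.
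\end{proof}

Define $\cB=\cB(\cE)$ by the exact sequence
\begin{equation}\label{B}
0\to\cB\to S^a\cE\xrightarrow{\tau_n}(S^n\cE)^{(q)}\otimes\cD^{q-1}\to0.
\end{equation}
Suppose that $q=p$. A monomial form of top degree is exact precisely when one of its exponents is not congruent to $-1$ modulo $p$. So the de Rham differential of $V/X$ gives a second exact sequence, which defines $\cZ=\cZ(\cE)$:
\begin{equation}\label{Z}
0\to\cZ\to\textstyle\bigwedge^{r-1}\cE\otimes S^{a+1}\cE\to\cB\otimes\cD\to0.
\end{equation}
In local frames all these maps have constant matrices with entries in $\mathbb{F}_p$. Therefore $\cB$ and $\cZ$ are subbundles, and their formation commutes with pull back. We say that $S^b\cE$, $\cB$ and $\cZ$ have weights $b$, $a$ and $a+r$. If $\cW$ is one of these constructions and $w$ is its weight, then $\cW(\cE\otimes\cP)=\cW(\cE)\otimes\cP^w$ for every line bundle $\cP$.

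The next lemma is a case of the known principle that polynomial representations preserve positivity; see \cite{Lan} and the references there. We include the short proof.

\begin{lemma}\label{kernel}
Suppose that $\xi-\varepsilon\pi^*H$ is nef for some $\varepsilon\geq0$. Let $\cW$ be one of the bundles $S^b\cE$, $\cB$, $\cZ$, of weight $w$. Let $\cN$ be a line bundle such that $w\varepsilon H-c_1(\cN)$ is ample. Then $\Hom(\cW|_Y,\cN|_Y)=0$ for every smooth closed subscheme $Y\subset X$ of pure positive dimension.
\end{lemma}
\begin{proof}
Suppose that there is a nonzero map. It stays nonzero on the normalization $C$ of some curve in $Y$. We pull everything back to $C$, let $\gamma$ be its genus, and put $\lambda=\varepsilon\deg_CH$.

For every $f\geq0$, each quotient line bundle of $\cE^{(p^f)}$ has degree at least $p^f\lambda$. Let $\cP$ be a line bundle on $C$ of degree $2\gamma-\lfloor p^f\lambda\rfloor$. Serre duality gives $H^1(\cE^{(p^f)}\otimes\cP(-x))=0$ for all $x\in C$. So $\cE^{(p^f)}\otimes\cP$ is globally generated, and there is a map $\cO_C^r\to\cE^{(p^f)}\otimes\cP$ which is an isomorphism on a dense open set.

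The induced maps on symmetric and exterior powers respect the subbundles $\cB$ and $\cZ$ on this open set, and hence everywhere. We obtain a generically surjective map from the trivial bundle $\cW(\cO_C^r)$ to $\cW^{(p^f)}\otimes\cP^w$. Thus $\cN^{p^f}\otimes\cP^w$ has a nonzero section, and
$$p^f\deg\cN+w\big(2\gamma-\lfloor p^f\lambda\rfloor\big)\geq0.$$
Letting $f\to\infty$ gives $\deg\cN\geq w\lambda$, contrary to the hypothesis.
\end{proof}

\section{Frobenius semipositivity of determinant twists}\label{S4}

\subsection{Upper bounds}
We first prove a vanishing statement for one value of $q$, with the notation of Section \ref{S3}.

\begin{proposition}\label{key}
Suppose that $\xi-\varepsilon\pi^*H$ is nef for some $\varepsilon\geq0$, and let $1\leq j\leq d$. Let $\cA$ and $\cM$ be line bundles, and put $\cL=\cD^{q-1}\otimes\cA$. Assume that
\begin{itemize}
\item[(a)] $S^{r(q-1)}\cE\otimes\cA(-1)$ is globally generated;
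\item[(b)] $S^a\cE\otimes\cM\otimes\cA\otimes\cL^u$ is acyclic for $0\leq u\leq j-1$;
\item[(c)] $a\varepsilon H+c_1(\cM\otimes\cA\otimes\cD^{-1})-K_X$ is ample.
\end{itemize}
Then
$$H^i\big(X,(S^n\cE)^{(q)}\otimes\cM\otimes\cL^j\big)=0\qquad\text{for } i\geq\max\{d-j,1\}.$$
If moreover $q=p$ and {\rm(b)} also holds with $\cE^*\otimes S^{a+1}\cE$ in place of $S^a\cE$, then the vanishing holds for $i\geq\max\{d-j-1,1\}$.
\end{proposition}
\begin{proof}
Put
$$\cT=(S^n\cE)^{(q)}\otimes\cM\otimes\cL^j,\qquad \cN=\cM\otimes\cA\otimes\cL^{j-1}.$$
Let $\Sigma\subset H^0(\cL)$ be the image of $H^0(S^{r(q-1)}\cE\otimes\cA)$ under $\tau_0$. By (a) and the surjectivity of $\tau_0$, it contains the product of a base point free subspace of $H^0(\cL(-1))$ with $H^0(\cO_X(1))$. So $\Sigma$ defines a closed embedding. By Bertini's theorem there are $\sigma_1,\dots,\sigma_{j-1}\in\Sigma$ such that
$$Y_u=\{\sigma_1=\cdots=\sigma_u=0\}$$
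is smooth of pure dimension $d-u$ for $0\leq u\leq j-1$. By (b) and the Koszul resolution of $\cO_{Y_u}$, the bundle $(S^a\cE\otimes\cN)|_{Y_u}$ is acyclic for each of these $u$.

For $u\leq j-2$ consider the exact sequence
$$0\to(\cT\otimes\cL^{-1})|_{Y_u}\xrightarrow{\sigma_{u+1}}\cT|_{Y_u}\to\cT|_{Y_{u+1}}\to0.$$
By Lemma \ref{factor}, the first map factors through $(S^a\cE\otimes\cN)|_{Y_u}$. It is therefore zero on $H^i$ for $i>0$, and the restriction map $H^i(\cT|_{Y_u})\to H^i(\cT|_{Y_{u+1}})$ is injective.

Let $Y=Y_{j-1}$. Tensoring \eqref{B} with $\cN|_Y$, we obtain
\begin{equation}\label{inj}
H^i(X,\cT)\hookrightarrow H^i(Y,\cT|_Y)\cong H^{i+1}(Y,(\cB\otimes\cN)|_Y)\qquad\text{for } i>0.
\end{equation}
We have $\dim Y=d-j+1$ and $\omega_Y=(\omega_X\otimes\cL^{j-1})|_Y$. So the last group is zero for $i>d-j$. For $i=d-j$ it is dual to
$$\Hom\big(\cB|_Y,(\omega_X\otimes\cM^{-1}\otimes\cA^{-1})|_Y\big).$$
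This vanishes by Lemma \ref{kernel} and (c), since $\cD$ is nef. The first assertion follows.

Under the additional hypothesis, $(\cE^*\otimes S^{a+1}\cE\otimes\cN)|_Y$ is acyclic. As $\bigwedge^{r-1}\cE\otimes\cD^{-1}=\cE^*$, the sequence \eqref{Z} identifies the last group in \eqref{inj} with
$$H^{i+2}\big(Y,(\cZ\otimes\cD^{-1}\otimes\cN)|_Y\big).$$
This group is zero for $i>d-j-1$. For $i=d-j-1$ it is dual to
$$\Hom\big(\cZ|_Y,(\omega_X\otimes\cD\otimes\cM^{-1}\otimes\cA^{-1})|_Y\big),$$
which again vanishes by Lemma \ref{kernel} and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon=0$ in the nef case. In the ample case take a rational $\varepsilon>0$ such that $\xi-\varepsilon\pi^*H$ is ample.

Suppose first that $j=0$, so that we are in case (1). The group $H^d(\cG^{(q)}(m))$ is dual to $\Hom(S^n(\cE^{(q)}),\omega_X(-m))$. By Lemma \ref{kernel} applied to $\cE^{(q)}$, it vanishes as soon as $(qn\varepsilon+m)H-K_X$ is ample. This proves both assertions of (1) for $j=0$.

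From now on let $j\geq1$, and put
$$j_0=\min\{j,d\},\qquad b=jq-j_0(q-1)\geq0.$$
We apply Proposition \ref{key} with $j_0$ in place of $j$.

Suppose that $\cE$ is nef and $\chr(k)>0$. Choose $m_0$ as in Lemma \ref{sym}(1), so large that $m_0H-c_1(\cD)-K_X$ is ample. Take $\cA=\cO_X(m_0+d+1)$ and $\cM=\cD^b(m)$ with $m\geq0$. The bundle in (a) is $0$-regular, hence globally generated. Conditions (b) and (c) hold by the choice of $m_0$. Thus
$$H^i\big(\cG^{(q)}\otimes\cA^{j_0}(m)\big)=0\qquad\text{for } i\geq\max\{d-j,1\},\quad m\geq0,\quad q\geq p.$$
The line bundle $\cA$ does not depend on $q$, and Serre vanishing covers $q=1$. This proves the bound for $\phi_{sp}(\cG)$.

Suppose that $\cE$ is ample and $\chr(k)>0$. Fix $m\in\mathbb{Z}$, and take $\cA=\cO_X(1)$ and $\cM=\cD^b(m-j_0)$. Then
$$(S^n\cE)^{(q)}\otimes\cM\otimes\cL^{j_0}=\cG^{(q)}(m).$$
The bundles in (a), in (b) and in the additional hypothesis have the form $S^{a'}\cE\otimes\cD^{b'}\otimes\cF$, where $a'\geq q-1$, $b'\geq0$, and $\cF$ belongs to a finite list independent of $q$. The class in (c) is the sum of a nef class and
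$$(a\varepsilon+m-j_0+1)H-c_1(\cD)-K_X.$$
By Lemma \ref{sym}(2), there is a $q_0$ such that all these global generation, acyclicity and ampleness conditions hold for $q\geq q_0$. The first part of Proposition \ref{key} now gives the bound for $\phi_a(\cG)$ in (1).

Finally, suppose that $\cE$ is ample and $\chr(k)=0$. Ampleness is an open condition, so by Lemma \ref{sym}(2) the same $\varepsilon$ and $q_0$ work on $X_s$ for almost all $s$. We may assume that $p\geq q_0$, and take $q=p$. The second part of Proposition \ref{key} gives $H^i(\cG_s^{(p)}(m))=0$ for $i\geq\max\{d-j-1,1\}$. Assertion (2) follows from Lemma \ref{one}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $N=2m+1$. Let $X$ be the Grassmannian and $\cO_X(1)=\det\cQ$. Assume first that $\chr(k)=p>N$, and put $t=mp-N$. We claim that
\begin{equation}\label{H1}
H^1(X,\cQ^{(p)}(t))\neq0.
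\end{equation}

Let $U$ be a vector space with basis $x,y$. By Euler's formula, the differential of a form of degree $p$ is divisible by $y\,dx-x\,dy$. This gives an exact sequence of $GL(U)$-modules
$$0\to U^{(p)}\to S^pU\xrightarrow{\delta}S^{p-2}U\otimes\det U\to0,$$
and a corresponding sequence for $\cQ$. To prove \eqref{H1} it suffices to show that
\begin{equation}\label{delta}
H^0(S^p\cQ(t))\longrightarrow H^0(S^{p-2}\cQ(t+1))
\end{equation}
is not surjective.

The variety $X$ is the quotient by $GL(U)$ of the set of surjections in $\Hom(k^N,U)$. The complement of this set has codimension $N-1\geq2$. Hence \eqref{delta} is the map
$$(S^pU\otimes P)^{SL(U)}\xrightarrow{\ \delta\otimes1\ }(S^{p-2}U\otimes P)^{SL(U)},$$
where $P$ is the space of polynomials of degree $p+2t=N(p-2)$ on $U^N$.

Let $\Lambda=S^{p-2}U$, a simple self-dual $SL(U)$-module. The part of $P$ of multidegree $(p-2,\dots,p-2)$ is a direct summand isomorphic to $\Lambda^{\otimes N}$. Since $\dim\Lambda=p-1$ is invertible in $k$, the trivial module is a direct summand of $\Lambda\otimes\Lambda$. As $N$ is odd, $\Lambda$ is a direct summand of $P$. On this summand our map becomes
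$$\Hom_{SL(U)}(\Lambda,S^pU)\longrightarrow\Hom_{SL(U)}(\Lambda,\Lambda)=k.$$
The left side is zero. Indeed, the unipotent subgroup that fixes $x$ fixes only the multiples of $x^p$ in $S^pU$, and these do not have weight $p-2$. This proves \eqref{H1}.

Grassmannians are Frobenius split \cite{MR2}, so Frobenius pull back is injective on the cohomology of vector bundles. Therefore, for all $e\geq0$,
\begin{equation}\label{H1e}
H^1\big(X,\cQ^{(p^{e+1})}(p^et)\big)\neq0.
\end{equation}
This bundle is $\cQ(j)^{(p^{e+1})}\otimes\cO_X(p^e(t-jp))$, and $t-jp\geq p-N>0$ for $j<m$. So $\cQ(j)$ is not F-semipositive. The case of characteristic zero follows by reduction modulo $p$.

Now let $k=\mathbb{C}$. By the Bloch--Gieseker construction \cite[Theorem 4.1.10]{Laz}, there is a finite flat surjection $f:X'\to X$ with $X'$ smooth and $f^*\cO_X(1)=\cA^{2m}$. The bundle $\cE=f^*\cQ\otimes\cA$ is ample. The pull back by $f$ of the bundle in \eqref{H1e} is
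$$\big(\cE\otimes(\det\cE)^{m-1}\big)^{(p^{e+1})}\otimes\cA^{p^e(p-2mN)}.$$
For almost all $s$, the sheaf $\cO_{X_s}$ is a direct summand of $f_*\cO_{X'_s}$ and $p>2mN$. The displayed bundle then has nonzero $H^1$ for all $e$, which proves the last assertion.
\end{proof}

\section{Nakano positivity and global generation}\label{S5}
A compact quotient $X$ of the ball $\mathbb{B}^2$ has a K\"ahler metric of constant negative holomorphic sectional curvature, and $K_X^2=3c_2(X)$. We need such a surface with a highly divisible canonical bundle.

\begin{lemma}\label{root}
There is a smooth compact ball quotient surface $X$ with a line bundle $\cA$ such that $\cA^{13}\cong\omega_X$.
\end{lemma}
\begin{proof}
Let $G$ be the group of pairs $(g,\psi)$, where $g\in PU(2,1)$ and $\psi$ is a holomorphic $13$th root of the Jacobian determinant of $g$ on $\mathbb{B}^2$. It acts on a $13$th root of $\omega_{\mathbb{B}^2}$. It is a $13$-fold cover of $PU(2,1)$, and it is connected because the determinant of the isotropy group $U(2)$ induces an isomorphism on fundamental groups.

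Let $\Gamma\subset PU(2,1)$ be a torsion free cocompact arithmetic lattice of simple type. Stover and Toledo \cite{ST} proved that the preimage of such a lattice in any connected cover of $PU(2,1)$ is residually finite. Hence the preimage of $\Gamma$ in $G$ has a subgroup $\Gamma'$ of finite index which meets the kernel of $G\to PU(2,1)$ trivially. The root of $\omega_{\mathbb{B}^2}$ descends to $X=\Gamma'\backslash\mathbb{B}^2$.
\end{proof}

Fix such a pair $(X,\cA)$. The Riemann--Roch theorem gives
$$\chi(\Omega^1_X\otimes\cA^{-4})=\frac{K_X^2-5c_2(X)}{6}+16\,c_1(\cA)^2=-\frac{25}{9}\,c_1(\cA)^2<0.$$
So there is a nonzero class $\eta\in H^1(\Omega^1_X\otimes\cA^{-4})$. Let
\begin{equation}\label{ext}
0\to\Omega^1_X\otimes\cA^{-3}\to\cE\to\cA\to0
\end{equation}
be the corresponding extension.

\begin{lemma}\label{metric}
The bundle $\cE$ is Nakano positive.
\end{lemma}
\begin{proof}
Normalize the metric so that, in a unitary frame, $T_X$ has curvature tensor $-(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$. The Nakano form of $\Omega^1_X$ on $u\in T_X\otimes\Omega^1_X$ is then $|u|^2+|\tr u|^2$, and the curvature of $\omega_X$ is $3$ times the metric. Give $\cA$ the $13$th root of the metric of $\omega_X$. Then $\cA$ is positive, and the Nakano form of $\Omega^1_X\otimes\cA^{-3}$ is
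$$\Big(1-\frac9{13}\Big)|u|^2+|\tr u|^2,$$
which is positive definite.

Represent $\eta$ by a $(0,1)$-form $\beta$. On the smooth Hermitian bundle $(\Omega^1_X\otimes\cA^{-3})\oplus\cA$, consider the holomorphic structure with off-diagonal term $\epsilon\beta$. It is isomorphic to $\cE$ for $\epsilon\neq0$. As $\epsilon\to0$, its curvature converges uniformly to that of the direct sum. So it is Nakano positive for small $\epsilon$.
\end{proof}

Choose a thickening of $X$, $\cA$ and \eqref{ext}. For almost all $s$ the surface $X_s$ lifts to $W_2$, and $\eta_s\neq0$. By Serre vanishing over $R$ and duality, there is an $m_0$ such that for almost all $s$
\begin{equation}\label{serre}
H^i(X_s,\Omega^l_{X_s}\otimes\cA_s^{-h})=0\qquad\text{for } i\leq1,\quad l\geq0,\quad h\geq m_0.
\end{equation}
We fix such an $s$ with $p>\max\{2,m_0\}$, and drop it from the notation.

\begin{proposition}\label{di}
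There is a morphism $\kappa:F^*\Omega^1_X\to\cO_X[1]$ in the derived category such that, for every $h\geq1$, both maps
$$\kappa\circ F^*:H^1(\Omega^1_X\otimes\cA^{-h})\to H^2(\cA^{-ph}),\qquad F^*:H^2(\cA^{-h})\to H^2(\cA^{-ph})$$
are injective.
\end{proposition}
\begin{proof}
By Deligne and Illusie \cite{DI}, there is an isomorphism $\bigoplus_l\Omega^l_X[-l]\cong F_*\Omega^\bullet_X$ in the derived category which induces the Cartier isomorphism on cohomology sheaves. Compose it with the projection $F_*\Omega_X^\bullet\to F_*\cO_X$. On the summand $\cO_X$ we get the Frobenius map. On the summand $\Omega^1_X[-1]$ we get a morphism to $F_*\cO_X$, and we let $\kappa$ be the shift of its adjoint.

By adjunction, the two maps in the statement are the restrictions to direct summands of the projection
$$\mathbb{H}^2(F_*\Omega^\bullet_X\otimes\cA^{-h})\longrightarrow H^2(F_*\cO_X\otimes\cA^{-h})=H^2(\cA^{-ph}).$$
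Its kernel is the image of $\mathbb{H}^2(F_*\Omega_X^{\geq1}\otimes\cA^{-h})$. This group is zero, because $H^1(\Omega^1_X\otimes\cA^{-ph})$ and $H^0(\Omega^2_X\otimes\cA^{-ph})$ vanish by \eqref{serre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nakano}]
In view of Lemma \ref{metric}, it remains to prove the assertion on global generation. We may assume that $p>3m$. Let $t\geq1$ and $q=p^t$. Applying the first map of Proposition \ref{di} once and the second map $t-1$ times, we see that the class
$$\zeta=\big((F^{t-1})^*\kappa\big)\circ(F^t)^*\eta\in H^2(\cA^{-4q})$$
is nonzero.

Suppose that $\cE^{(q)}\otimes\cA^m$ is globally generated. Then the sections of its quotient $\cA^{q+m}$ that lift to $\cE^{(q)}\otimes\cA^m$ form a base point free system. Since $X$ is a surface, three general such sections $\sigma_1,\sigma_2,\sigma_3$ have no common zero. The obstruction to lifting $\sigma_i$ is $\sigma_i\cdot(F^t)^*\eta$. It vanishes, and so $\sigma_i\zeta=0$ for $i=1,2,3$.

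The Koszul complex of the $\sigma_i$ is an exact sequence
$$0\to\cA^{-4q}\to(\cA^{-3q+m})^{\oplus3}\to(\cA^{-2q+2m})^{\oplus3}\to\cA^{-q+3m}\to0.$$
We have $H^0(\cA^{-q+3m})=0$ because $q>3m$. We have $H^1(\cA^{-2q+2m})=0$ by \eqref{serre}, because $2q-2m\geq q>m_0$. It follows that
$$(\sigma_1,\sigma_2,\sigma_3):H^2(\cA^{-4q})\longrightarrow H^2(\cA^{-3q+m})^{\oplus3}$$
is injective. Hence $\zeta=0$, a contradiction.
\end{proof}

\section{Vanishing theorems and Chern classes}\label{S6}

\begin{proof}[Proof of Corollary \ref{fujita}]
By \cite[Theorem 4.13]{Sun1}, which rests on \cite{Ke2}, there is an $m_0$ depending only on $\cF$ and $H$ such that $\cF(mH)\otimes\cG$ is acyclic for all $m\geq m_0$ and all F-semipositive bundles $\cG$. Theorem \ref{main}(1) allows us to take $\cG=S^n\cE\otimes(\det\cE)^{d-1}$.

Let $X=\PP^d$. The bundle $\cG=\cE((d-1)c)$ is F-semipositive, so $\cG(1)$ is F-ample. By \cite[Theorem 4]{Ara}, the twists of an F-ample bundle on $\PP^d$ by $\cO(l)$ are acyclic for $-d-1\leq l\leq0$. Hence $\cG$ is $0$-regular.
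\end{proof}

\begin{proof}[Proof of Corollary \ref{kan}]
We argue as in \cite{Ara}. For every vector bundle $\cG$ and every $h$, the decomposition of \cite{DI} gives
$$\sum_{i+l=h}h^i(\Omega^l_X\otimes\cG)\leq\sum_{i+l=h}h^i(\Omega^l_X\otimes\cG^{(p)}).$$
Iterating, we see that the left side vanishes for $h>d+\phi_a(\cG)$. Now apply Theorem \ref{main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bog}]
The inequality does not change when $H$ is replaced by a multiple. By the restriction theorem of Mehta and Ramanathan \cite{MR1}, we may pass to a general complete intersection of dimension $t$, and so assume that $t=d$. If $\cE$ is ample, Theorem \ref{main}(2) gives $\phi_{sp}(\cE\otimes(\det\cE)^j)\leq1$. The assertion is then the inequality \eqref{sun}, which is \cite[Theorem 1.1]{Sun1}.

Let $\cE$ be nef. For each $m\geq1$ choose a finite surjection $f:X'\to X$ with $X'$ smooth and $f^*H\sim mH'$. The bundle $f^*\cE(H')$ is ample and $\mu_{f^*H}$-semistable. Its inequality, divided by $\deg f$, is the desired one with $\ch(\cE)$ replaced by $e^{H/m}\ch(\cE)$. Now let $m\to\infty$.

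If $K_X$ is ample, then $\Omega^1_X$ is $\mu_{K_X}$-semistable \cite{En}. The last assertion is the case $\cE=\Omega^1_X$, $H=K_X$ and $j=1$.
\end{proof}

\end{document}
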